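# Infinitely many phase-synchronized chaotic states of two competing lasing modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two composite-cavity modes sharing a class-B active medium can have infinitely many coexisting strange attractors, with the modal intensities phase synchronized on all of them. This occurs for equal pumping and for every sufficiently large ratio of photon to population decay rates. Any finite number of such attractors coexist on a parameter set that is not Lebesgue null. When the mean intensity is taken over a finite time, as many pulse periods long as desired, the analytic phases stay locked on every orbit for all time.

---

Coupled oscillators can keep a common rhythm while their amplitudes vary erratically [1]. They are called phase synchronized if their phase difference never leaves an interval of length $2\pi$. For chaotic signals, the phases are usually obtained from the Hilbert transform [2]. The effect is called inherent when the uncoupled oscillators are stable, so that the interaction produces both the chaos and the locking.

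Wieczorek and Chow [3] found numerically that two composite-cavity modes can be inherently synchronized on either of two coexisting chaotic attractors. Related work includes bifurcation analysis of coupled cavities [4], simulation of synchronized chaos in laser arrays [5], and observation of mode phase locking in a self-chaotic laser [6]. These studies do not prove that a synchronized chaotic attractor exists.

A rigorous route to chaos is provided by triple-zero bifurcations [7–9]. It has been applied to diffusively coupled systems [10], and triple-zero points of an injected laser have been located without a check of their nondegeneracy [11]. Infinitely many strange attractors are known for generic or specially constructed families [12], but those results do not apply directly to prescribed equations. For the Hénon family, the coexistence of two was proved in [13].

This paper proves that the bistability of [3] extends to infinite multistability in the same two-mode model. We find a triple-zero point exactly and construct infinitely many attractors near it, varying only laser parameters. We then estimate the Hilbert transform along their orbits.

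Let $\mathcal E_n=E_ne^{i\psi_n}$, $n=s,a$, be the mode amplitudes, and let $N_j$, $j=A,B$, be the populations in the two cavities. The equations of [3] are
$$
\begin{aligned}
\dot{\mathcal E}_n&=(i\Omega_n-\gamma)\mathcal E_n+\gamma\sum_{k,j}C^j_{kn}(1+\beta N_j)\mathcal E_k,\\
\dot N_j&=\Lambda-1-N_j-(1+\beta N_j)\sum_{m,n}C^j_{nm}\mathcal E_n\bar{\mathcal E}_m .
\end{aligned}\tag{1}
$$
Here $\gamma$ is the ratio of decay rates, $\beta$ the gain coefficient and $\Lambda$ the pump.

We use the overlaps for long cavities and a weakly transmitting mirror, where the two orthonormal modes have proportional profiles inside each cavity. Thus $C^j_{nm}=o^j_no^j_m$, with $o^A=(\cos\chi,-\sin\chi)$ and $o^B=(\sin\chi,\cos\chi)$, and the normalization factor $C_{nn}$ of [3] equals one. Put $\Omega=\Omega_s-\Omega_a$, taken positive. The mirror transmission and the length mismatch control the coupling $\kappa=\Omega\sin2\chi$ and the detuning $\delta=\Omega\cos2\chi$.

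Let $\psi$ be the phase of $o^B\!\cdot\mathcal E$ relative to $o^A\!\cdot\mathcal E$, and define
$$
e^{u\pm v}=2\gamma\beta|o^{A,B}\!\cdot\mathcal E|^2,\quad p,q=\gamma\beta(N_A\pm N_B),\quad R=2\gamma\beta(\Lambda-1),\quad h=\frac1{2\gamma}.
$$
Then (1) becomes
$$
\begin{aligned}
\dot u&=p+\kappa\sinh v\sin\psi,\\
\dot v&=q-\kappa\cosh v\sin\psi,\\
\dot\psi&=-\delta+\kappa\sinh v\cos\psi,\\
\dot p&=R-p-e^u[(1+hp)\cosh v+hq\sinh v],\\
\dot q&=-q-e^u[(1+hp)\sinh v+hq\cosh v].
\end{aligned}\tag{2}
$$
The modal intensities are
$$2\gamma\beta E_{s,a}^2=e^u[\cosh v\pm(\delta\sinh v+\kappa\cos\psi)/\Omega].$$
The mirror symmetry $(v,q,\psi)\mapsto(-v,-q,\psi+\pi)$ of (2) exchanges them.

The analytic phase $\varphi_k$ is the argument of the analytic signal $Z_k$ of $E_k^2-\langle E_k^2\rangle_W$. The brackets denote a running mean with weight $W/[\pi(t^2+W^2)]$. Equivalently,
$$
Z_k=\mathcal K_W*E_k^2,\qquad \mathcal K_W(t)=\frac i\pi\Big[\frac1{t+i0}-\frac1{t+iW}\Big].\tag{3}
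$$
Reference [3] uses $W=\infty$. That phase need not exist on every orbit, because the Hilbert integral diverges on an orbit joining two cycles of different mean intensity. We treat both conventions.

By a *strange attractor* we mean the support of an ergodic Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent and a basin of positive volume.

**Theorem.** *There is $\gamma_0$ such that for all $\gamma>\gamma_0$ and $\beta>0$ there is a point $(R_*,\kappa_*,\delta_*)$ with the following property. For every $\varepsilon>0$, its $\varepsilon$-neighborhood contains parameters at which (2) has infinitely many mirror pairs of strange attractors. On all of them the intensities pulse at nearly equal intervals $\tau$, and:*

*(i) On every orbit, and for every $W\in[\tau,e^{1/\varepsilon}\tau]$, the signals $Z_s$ and $Z_a$ never vanish. Each phase gains $2\pi$ per pulse, and suitable continuous branches satisfy*
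$$|\varphi_s(t)-\varphi_a(t)-\pi|<\varepsilon\quad\text{for all }t.\tag{4}$$

*(ii) For $W=\infty$, on SRB-almost every orbit, the inequality in (4) holds modulo $2\pi$ for a fraction of time at least $1-\varepsilon$.*

*For each $N$, the parameters in this neighborhood with at least $N$ such pairs form a set that is not Lebesgue null.*

The proof uses center manifolds, Sternberg linearization and the inclination lemma, all with parameters [14]. It also uses the following two published results.

(A) Berger's form [15] of the Benedicks–Carleson and Mora–Viana theorems [16] concerns the family
$$(U,Y)\mapsto(0,\,a-Y^2),\qquad |U|,|Y|\le3,\quad 1\le a\le3.\tag{5}$$
There is $a_0\in(1,2)$ such that every family sufficiently $C^2$-close to (5) has a strange attractor in this square for a set of $a$ filling at least $3/4$ of $[a_0,2]$.

(B) The equation
$$\dddot X=c^2-\dot X+\nu\ddot X-X^2/2\tag{6}$$
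has equilibria $O_\pm$ at $X=\pm\sqrt2c$. At $\nu=0$ and $c=c_K=15\sqrt{22/19^3}$, they are saddle-foci joined in a cycle. Their one-dimensional manifolds share the orbit [17]
$$X_0=\frac{c_K}{\sqrt2}H(S),\qquad H=11S^3-9S,\qquad S=\tanh\big(\sqrt{11/76}\;t\big).$$
The two-dimensional manifolds $W^u(O_+)$ and $W^s(O_-)$ have a topologically transverse intersection [8,9].

In the rescalings below, error bounds include any fixed number of derivatives in the variables and parameters. We first show that (6) occurs in the laser.

**Lemma 1.** *For large $\gamma$, system (2) has a steady state with a triple zero eigenvalue and an attracting center manifold. On an open set of parameters accumulating at this point, there are coordinates $(\eta,c,\nu)$, with $\eta>0$ small, in which the rescaled flow on the center manifold is (6) up to $O(\eta)$. Moreover $E_s>E_a$ there, and*
$$E_k^2=\mathrm{const}+\eta^3 J_k\,[X+O(\eta)],\qquad J_sJ_a<0.\tag{7}$$

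*Proof.* First set $h=0$. Given $u$, $v<0$ and $0<\psi<\pi/2$, the steady-state equations determine $q,\kappa,p,\delta,R$ in turn, each with nonzero derivative. The steady states therefore form a regular three-dimensional manifold $\mathcal M$.

Put $F=e^u\cosh v$ and $b=q\cot\psi$. Then $q^2=pF$ and $q\delta=-pb$. The quantities $(p,F,b^2)$, with $0<p<F$ and $b>0$, are coordinates on $\mathcal M$, and
$$
R=F+p,\quad \Omega^2=b^2+p(F-p),\quad \delta^2=\frac{pb^2}F,\quad 2\gamma\beta E^2_{s,a}=F\Big(1\pm\frac b\Omega\Big).\tag{8}
$$
In the order $(u,v,\psi,p,q)$, the Jacobian of (2) is
$$
\begin{pmatrix}0&q&\delta&1&0\\0&p&-b&0&1\\0&b&p&0&0\\-F&q&0&-1&0\\q&-F&0&0&-1\end{pmatrix}.
$$
Its characteristic polynomial $z^5+\sum d_iz^i$ has coefficients
$$
\begin{aligned}
d_0&=b^2(F+p)-pF(F-3p),\\
d_1&=b^2(F+p+1)+F(F-3p)-2pF(1-p)+p^2,\\
d_2&=2[b^2+F(1-2p)-p(1-p)],\\
d_3&=b^2+2F+1-4p+p^2,\qquad d_4=2(1-p).
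\end{aligned}
$$
Eliminating $b^2$ by $d_2=0$ gives
$$d_0=4p^2F-(1-p)(F^2-p^2),\qquad d_1-d_0=(1+p)F^2-(1+3p+p^2)F+p.$$
On the line $F=2-p$ these equal $-4$ and $2$ times the cubic $p^3-p^2-2p+1$. Hence there is a triple zero at
$$p=2\cos\frac{3\pi}7=0.4450\ldots,\qquad F=2-p,\qquad b^2=6p-3p^2-2=0.0760\ldots.\tag{9}$$
This corresponds to $(R,\kappa,\delta)=(2,\,0.740\ldots,\,-0.147\ldots)$. Since $d_3,d_4>0$, the other two eigenvalues are stable.

We check three nondegeneracy properties.

First, $(d_0,d_1,d_2)$ are local coordinates on $\mathcal M$. Indeed, on $d_2=0$ the combination $2d_1-d_0$ vanishes along the line $F=2-p$ and has $F$-derivative $2+4p-4p^2>0$ there, while $d_0$ has a simple zero along that line.

Second, a null vector of the Jacobian is a tangent vector of $\mathcal M$ that leaves the parameters unchanged to first order. By (8), the conditions $dR=d\Omega^2=0$ make it proportional to $(1,-1,3p-F)$. There is thus a single Jordan block. Along this vector $d_0$ has derivative $2F(5p-F)\ne0$.

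Third, along the same vector the intensities in (8) have derivatives
$$-1\mp\frac b\Omega\Big(1+\frac1p\Big)=-2.18\ldots,\ +0.18\ldots.$$

By the implicit function theorem, the triple zero and these properties persist for small $h>0$.

On a center manifold, choose $X$ so that $(X,\dot X,\ddot X)$ are coordinates. By the second property, the equation for $X$ has a nonzero $X^2$ coefficient. After shifting and scaling $X$, it reads
$$\dddot X=\nu_0+\nu_1\dot X+\nu_2\ddot X-X^2/2+\cdots.$$
By the first property, $(\nu_0,\nu_1,\nu_2)$ are coordinates in parameter space. Set them equal to $(\eta^6c^2,-\eta^2,\eta\nu)$, and replace $X$ by $\eta^3X$ and $t$ by $t/\eta$. The omitted terms become $O(\eta)$. The third property gives (7). ∎

We now work with (6) in the rescaled time. Write the eigenvalues of $O_-$ as $\lambda_u>0$ and $-\rho\lambda_u\pm i\omega$. Their sum is $\nu$, so $2\rho=1-\nu/\lambda_u$. Homoclinic loops near the cycle (B) are known [8,9], but we need an additional property of them.

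**Lemma 2.** *Arbitrarily near $(c_K,0)$ there is an analytic arc in $\nu<0$ on which $O_-$ has a homoclinic loop that follows the cycle once. The ratio $\nu/\omega$ has nonzero derivative along the arc. The splitting of the loop vanishes to a constant finite order across it.*

*Proof.* Let $\Delta(c,\nu)\in\mathbb R^2$ be the gap between the one-dimensional manifolds on a cross-section. We claim that its differential at $(c_K,0)$ is invertible. Otherwise the variational equation along $X_0$,
$$\mathcal LV=\alpha_1+\alpha_2\mathcal D^2H,\qquad \mathcal L=11\mathcal D^3+76\mathcal D+120H,\qquad \mathcal D=(1-S^2)\frac d{dS},$$
has a solution bounded on $(-1,1)$ with $(\alpha_1,\alpha_2)\ne0$. The odd part of $V$ produces the $\alpha_1$ term, and the even part produces the $\alpha_2$ term.

The operator $\mathcal L$ is Fuchsian, with singular points $\pm1,\infty$, and $\mathcal L\mathcal DH=0$. Its exponents at $\pm1$ are $1$ and a complex pair with real part $-1/2$. Subtracting suitable multiples of $\ln(1\pm S)\,\mathcal DH$ therefore makes a bounded solution holomorphic at both points. The remainder is entire with polynomial growth, so it is a polynomial. Note that $\mathcal L$ raises the degree $j$ of a polynomial by exactly three unless $j=4$, since the leading factor is $1320-11j(j+1)(j+2)$.

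The odd part is consequently a combination of $S$, $H$ and $\operatorname{artanh}S\;\mathcal DH$. Their images under $\mathcal L$ are
$$54-1068S^2+1254S^4,\qquad 240+60H^2,\qquad 720-180H^2-152\,\mathcal DH,$$
where $\mathcal DH=-9+42S^2-33S^4$. These are linearly independent modulo constants, so $\alpha_1=0$.

In the even part, $\mathcal L[\ln(1-S^2)\,\mathcal DH]$ has degree seven, with leading coefficient $11\cdot4884$. No even polynomial has an image of degree seven, so the logarithm is absent. Subtracting a multiple of $\mathcal DH$ leaves a polynomial of degree at most two, and the equation forces it to vanish at $S=1$. But $\mathcal L(1-S^2)=-1056S(1-S^2)^2$ is not proportional to $\mathcal D^2H=12S(7-11S^2)(1-S^2)$. Thus $\alpha_2=0$, which proves the claim.

Fix a small parameter disc around $(c_K,0)$. For $\Delta\neq0$, the separatrix of $O_-$ passes $O_+$ and leaves close to $W^u(O_+)$. Its total angle of rotation around $O_+$ diverges as $\Delta\to0$. On a cross-section, take an analytic defining function of the piece of $W^s(O_-)$ given by (B). Topological transversality provides a sector of exit angles at whose two ends this function has opposite signs.

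Each level curve $\nu/\omega=-\epsilon$, with $\epsilon>0$ small, runs from the edge of the disc to within $O(\epsilon)$ of its center. Along it the exit angle sweeps through the sector. Hence the splitting changes sign, and the level curve contains a loop parameter.

All these parameters lie in zero sets of countably many nonzero analytic functions, and so in countably many points and analytic arcs. There are uncountably many levels, so $\nu/\omega$ is nonconstant on one of the arcs. A short subarc has the stated properties. ∎

We next rescale the return map near the loop, in the manner of [14,18]. For a planar family with parameters $(\mu,\theta)$ and a saddle $P$, call a graph $\mu=\mu_0(\theta)$ a *tangency arc* if along it $P$ has a quadratic homoclinic tangency that $\mu$ unfolds with nonzero speed.

**Lemma 3.** *For large $n$, at parameters exponentially close to the arc of Lemma 2, the return map on an exponentially small box $\mathcal U_n$ has return time $2\pi n/\omega+O(1)$. Within this box it has a saddle fixed point $P$ with the following properties.*

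*(a) The multipliers satisfy $-1<\lambda<0$, $|\sigma+2|<0.1$ and $\theta:=-\ln|\lambda|/\ln|\sigma|>2$.*

*(b) $P$ has a transverse homoclinic orbit.*

*(c) There are parameter coordinates $(\mu,\theta)$ in which $P$ has a tangency arc.*

*Proof.* Since $2\rho-1$ is small and positive, $O_-$ has no resonances of low order. We may linearize the flow there with as many derivatives as needed. Use a complex stable coordinate $w$ and an unstable coordinate $y$.

The point $(e^{i\vartheta},y)$ reaches the section $y=1$ at $w=y^\rho e^{i(\vartheta-\varpi\ln y)}$, where $\varpi=\omega/\lambda_u$. A local diffeomorphism returns it to $|w|=1$ and sends $w=0$ to $(\vartheta,y)=(0,\hat y)$. By Lemma 2, $\hat y=\pm\hat\mu^k$, where $\hat\mu$ is a coordinate across the arc. Let $s$ be a coordinate along the arc.

Put $y_n=e^{-2\pi n/\varpi}$, $y=y_nr$, $K=y_n^{\rho-1}$, $\epsilon=y_n^\rho$ and $M=\hat y/\epsilon$. The return map becomes
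$$\bar r=Kf,\qquad\bar\vartheta=\epsilon f_1,\qquad f=M+Cr^\rho\cos(\vartheta+\vartheta_0-\varpi\ln r)+O(\epsilon),$$
with $C\ne0$ and $f_1$ bounded. The cosine term has nondegenerate critical points in $r$, with critical values of both signs. Choose one whose value can be cancelled by $M$. Near this nonzero $M$, the pair $(M,s)$ is a smooth system of parameters.

Solve $f_r=0$ and $\vartheta=\epsilon f_1$ for a base point $(r_*,\vartheta_*)$, and put $D=-f_{rr}/2$ there. Define
$$Y=KD(r-r_*),\qquad U=\epsilon^{-1/2}K^{3/2}(\vartheta-\vartheta_*),\qquad a=KD(Kf_*-r_*).$$
By Taylor's formula the map is (5) up to $O(K^{-1}+\sqrt{K\epsilon})$. This error is exponentially small because $1/2<\rho<1$. Derivatives in $(a,s)$ cost only powers of $n$. Let $\mathcal U_n$ be the box $|U|,|Y|<3$.

At $a=2$, the map $a-Y^2$ has the fixed point $1$, with multiplier $-2$. The backward orbits of $-1$ and $0$ under the branch $\sqrt{2-Y}$ converge to it. So $-1$ gives a transverse homoclinic orbit, and the critical point lies on the unstable manifold.

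The preimages of the fixed point under the other branch accumulate, in $C^1$ as functions of $a$, on $-Y_a$, where
$$Y_a=\tfrac12\big(1+\sqrt{1+4a}\big).$$
At $a=2$ the point $-Y_a$ coincides with the second critical image $a-a^2$, and their speeds are $-1/3$ and $-3$. Hence at some $a$ close to $2$ the critical orbit lands on the fixed point with nonzero speed. For the planar family this gives (b) and a tangency curve $C^1$-close to $a=\mathrm{const}$.

Finally, (6) has divergence $\nu$. Thus $\lambda\sigma=e^{\nu\tau}$, where $\tau$ is the period, and so $\lambda<0$. It also follows that $\theta/n\to2\pi|\nu|/(\omega\ln|\sigma|)$ in $C^1$, where the limiting $\sigma$ does not depend on $s$. Lemma 2 now gives (a) and (c), with $\mu=a$. ∎

The main difficulty in accumulating attractors is that the parameter sets in (A) need not have interior. Creating a new attractor may therefore destroy the earlier ones. We avoid this by constructing a whole curve of parameters and applying (A) only to the final curve. Repeated creation of tangencies goes back to Newhouse, and secondary tangencies with a varying $\theta$ were used to obtain sinks by Benedicks, Martens and Palmisano [19].

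**Lemma 4.** *A sufficiently smooth family of planar embeddings with properties (a)–(c) contains maps with infinitely many strange attractors.*

*Proof.* Restrict $\theta$ to a small neighborhood of an irrational value. Then the map near $P$ is $(x,y)\mapsto(\lambda x,\sigma y)$ in smooth coordinates.

*Inductive step.* Let $\mu_0$ be a tangency arc over an interval $I$, and let $\epsilon>0$. We construct a function $\mu_1$ on $I$ and a number $\epsilon'>0$ such that:

1. $\|\mu_1-\mu_0\|_{C^2}<\epsilon$, and $\mu_1=\mu_0$ near the ends of $I$.
2. $\mu_1$ is a tangency arc over finitely many disjoint intervals of total length greater than $(1-\epsilon)|I|$.
3. On every graph $\epsilon'$-close to $\mu_1$ in $C^2$, a set of $\theta$ of measure at least $|I|/10$ gives a strange attractor whose distance from $P$ lies in $(\epsilon',\epsilon)$.

The excursion along the tangency sends $(x,y^-+w)$ to $(G_1,G_2)$, where
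$$G_2=G^0+D'x-Dw^2+O(x^2+|xw|+|w|^3),\qquad DD'\ne0.$$
Here $G^0$ vanishes on the arc and $\partial_\mu G^0\ne0$. Follow the excursion by $n$ iterates near $P$, where $n$ is a new large integer. Put
$$Y=D\sigma^nw,\qquad U=DD'\sigma^{2n}x,\qquad a=D\sigma^n(\sigma^nG^0-y^-).$$
The return map is
$$\bar U=O(|\lambda\sigma^2|^n),\qquad \bar Y=a+U-Y^2+O(|\sigma|^{-n}).\tag{10}$$
Since $\theta>2$, both errors are exponentially small, also after differentiation in $(a,\theta)$. Measuring $U$ in units of $|\lambda\sigma^2|^{n/2}$ makes (10) exponentially close to (5).

*A saddle connected to $P$.* The map (10) has a saddle $Q$ near $(0,-Y_a)$. We claim that $W^u(Q)$ crosses $W^s(P)$ transversally.

Consider the region $Y\le-3/2$, $|w|\le w_0$, $|x|=O(|\lambda|^n)$, with $w_0$ small and fixed. There $\partial_w\bar w\ge2$, $\partial_x\bar w=O(|\sigma|^n)$, and the derivatives of $\bar x$ are $O(|\lambda|^n)$. The cone $|dx|\le\sigma^{-2n}|dw|$ is therefore invariant and expanded. The outer branch of $W^u(Q)$ extends to $|w|=w_0$ as a graph $C^1$-close to $x=0$.

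The excursion maps this branch close to a fixed half of the tangency parabola. By (b) and $\sigma<0$, nearly horizontal leaves of $W^s(P)$ accumulate on $y=0$ from both sides. One of them cuts the half parabola transversally, which proves the claim.

*A new tangency.* Let $(\xi,0)$ be a transverse homoclinic point of $P$. Iterate the unstable leaf through it $m$ times. In the coordinates of (10), this gives a leaf of $W^u(P)$ exponentially close to the line
$$U=\zeta,\qquad\zeta=DD'\xi\,\lambda^m\sigma^{2n}.$$
Since $\lambda<0$, we can fix the parity of $m$ so that $\zeta>0$.

The image of the leaf is close to $\bar Y=a+\zeta-Y^2$, $\bar U=0$. A branch of $W^s(Q)$ crosses $U=0$ near $Y=+Y_a$. The two have a quadratic tangency when
$$\zeta=Y_a-a+o(1).\tag{11}$$
The function $Y_a-a$ vanishes at $a=2$, and its derivative on $[1,2]$ lies between $-2/3$ and $-0.55$. So $a$ unfolds the tangency with nonzero speed.

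By the claim and the inclination lemma, pieces of $W^s(P)$ converge smoothly to this branch of $W^s(Q)$, jointly with the parameters. Hence (11), with a slightly different error term, also describes a tangency arc of $P$.

*Covering $I$.* Fix a large $m$ and vary $n$. Up to exponentially small errors,
$$\ln\zeta=\ln C(\theta)+(2n-m\theta)\ln|\sigma(\theta)|,$$
with $C$ independent of $m$ and $n$. Let $\theta_n$ be the value at which $\zeta=\zeta_0:=Y_{a_0}-a_0$. The intervals $[\theta_n,\theta_{n+1}]$ have length $(2+o(1))/m$ and tile $I$, apart from end pieces of length $O(1/m)$.

On each interval, $\zeta$ falls from $\zeta_0$ to $\zeta_0/\sigma^2$, and $\ln\zeta$ is asymptotically affine in $m\theta$. Along (11), $a$ therefore sweeps monotonically through more than $0.6$ of $[a_0,2]$.

Each new arc differs from $\mu_0$ in $C^2$ by $|\sigma|^{-n}$ times a power of $m$, and $n$ is comparable to $m$. Join each arc to $\mu_0$ by cutoffs on a small fixed fraction of its interval. This costs only a factor $O(m^2)$, so properties 1 and 2 hold for large $m$.

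Now take any graph sufficiently $C^2$-close to $\mu_1$. On each retained interval, $\theta$ is a function of $a$ with bounded $C^2$ norm. Extend this function to $1\le a\le3$ and apply (A) to (10). The good values of $a$ in the swept range have measure at least $(2-a_0)/4$.

By the bounds on the derivative of $Y_a-a$, their measure in the variable $\ln\zeta$ exceeds $0.2$. The whole interval has length $\ln\sigma^2<1.5$ in that variable. This gives the fraction $1/10$. The attractors pass within $O(|\sigma|^{-n/2})$ of $P$. They lie in finitely many iterates of the rescaling boxes, and these avoid $P$. Property 3 follows.

*Iteration.* Apply the step again on every retained interval, and continue. At stage $j$ take $\epsilon$ smaller than $2^{-j-1}$ times the minimum of $1$ and all earlier $\epsilon'$. The retained length always exceeds $|I|/2$. The graphs converge in $C^2$ to a graph that satisfies property 3 for every stage.

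On this limit graph, stage $j$ supplies an attractor for $\theta$ in a set $I_j$ with $|I_j|\ge|I|/20$. Attractors from different stages are distinct, because their distances from $P$ differ. The set of $\theta$ belonging to infinitely many $I_j$ has measure
$$\lim_{k\to\infty}\Big|\bigcup_{j\ge k}I_j\Big|\ge\frac{|I|}{20}.$$
In particular it is nonempty. ∎

It remains to control the phases. Near proportionality of the intensity fluctuations is not enough, since a phase can slip whenever its analytic signal approaches zero. The long stay of the loop near $O_+$ prevents this.

**Lemma 5.** *Take the loop sufficiently close to the cycle, then $n$ in Lemma 3 sufficiently large, and then $\eta$ sufficiently small. Then (i) holds on every orbit whose returns all lie in $\mathcal U_n$, and (ii) holds for every ergodic measure carried by such orbits.*

*Proof.* Normalize $X$ affinely to equal $0$ at $O_-$ and $1$ at $O_+$. Let $g(t)$ be its profile along the loop, and let $\ell$ be the time spent near $O_+$. Hyperbolicity of the equilibria gives
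$$g(t)=g_1(t)-g_2(t-\ell),$$
where each $g_i$ passes from $0$ to $1$ and $\dot g_i$ decays exponentially, uniformly in $\ell$.

The Hilbert transform is $\tilde g=\pi^{-1}\dot g*\ln|t|$, so
$$\pi\tilde g(t)=\ln\frac{1+|t|}{1+|t-\ell|}+O\Big(\frac1{1+|t|}+\frac1{1+|t-\ell|}\Big).$$
For $t\le\ell/3$, the logarithm is at most $-\ln(1+\ell/3)/(1+|t|)$. Thus $\tilde g<0$ there when $\ell$ is large. Likewise $\tilde g>0$ for $t\ge2\ell/3$, and $g>0$ in between.

Hence $\mathcal G=g+i\tilde g$ has no real zero, and its argument changes in total from $-\pi/2$ to $\pi/2$. Fix such a loop. In the closed upper half-plane,
$$\mathcal G(z)=\frac{ig_0}{\pi z}+O(|z|^{-2}),\qquad g_0=\int g\,dt>0.\tag{12}$$

Along an orbit returning to $\mathcal U_n$, the normalized signal has the form
$$x(t)=\sum_jg(t-t_j)+e(t).\tag{13}$$
Here $e$, $\dot e$ and $t_{j+1}-t_j-\tau$ are uniformly exponentially small in $n$, while $\tau$ is of order $n$. Away from $O_-$ this holds because the orbit is exponentially close to the loop. Near $O_-$ it follows from $x(w,y)=x(w,0)+x(0,y)+O(|w|y)$ in the linear coordinates. By (7), for small $\eta$ both intensities have the form (13), with the same $g$ and $t_j$. This holds up to additive constants and factors of opposite sign.

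Let $\tau\le W\le\tau^2$, which includes the range in (i) for large $n$. The kernel (3) annihilates constants and satisfies
$$|\mathcal K_W|\le\min(|t|^{-1},Wt^{-2}),\qquad|\mathcal K_W'|\le\min(t^{-2},W|t|^{-3}).$$
Thus $\mathcal K_W*e$ is exponentially small, the singularity at zero being controlled by $\dot e$.

Take $t_0=0$ and $|t|\le\tau/2+1$. By (12), pulse $j\ne0$ contributes $g_0\mathcal K_W(t-t_j)+O((j\tau)^{-2})$. Replacing every $t_j$ by $j\tau$ causes an exponentially small total error. Summing the cotangent series gives
$$Z(t)=\mathcal G(t)-\frac{ig_0}{\pi t}+g_0\,\Xi(t)+O(\tau^{-2}),\tag{14}$$
where
$$\Xi(t)=\sum_j\mathcal K_W(t-j\tau)=-\frac{\sinh(\pi W/\tau)}{\tau\sin(\pi t/\tau)\,\sin[\pi(t+iW)/\tau]}.$$
In particular $|\Xi|\ge\tanh\pi/(\pi|t|)$ and $\Xi=i/(\pi t)+O(1/\tau)$.

Choose a large constant $t_*$. For $|t|\ge t_*$, equations (12) and (14) give $Z=g_0\Xi\,[1+O(1/t_*)]$. For $|t|\le t_*$, they give $Z=\mathcal G+O(1/\tau)$. Therefore $|Z|\ge C_1/\tau$ at all times, with $C_1>0$ independent of $n$.

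The argument of $\mathcal G$ gains $\pi$ across a pulse, and that of $\Xi$ gains $\pi$ between pulses. The two normalized analytic signals differ by an exponentially small amount, so their ratio is uniformly close to one. Since $J_sJ_a<0$, this proves (i).

For (ii), take $W=\tau^2$. A Riemann sum in (13) gives $\langle x\rangle_W=g_0/\tau+o(1/\tau)$ uniformly in time. Hence the stationary signal $\langle x\rangle_W-\langle x\rangle_\infty$ is $o(1/\tau)$. Its analytic signal is the difference between the versions of $Z$ for $W=\infty$ and $W=\tau^2$.

The Hilbert transform is an $L^2$ contraction on stationary signals, so this difference has root mean square $o(1/\tau)$. Since $|Z|\ge C_1/\tau$ for $W=\tau^2$, Chebyshev's inequality and the ergodic theorem give (ii). ∎

*Proof of the Theorem.* Let $(R_*,\kappa_*,\delta_*)$ be the point of Lemma 1. Choose the loop and $n$ as in Lemmas 2, 3 and 5. Then choose a center manifold as smooth as Lemma 4 requires. Properties (a)–(c) are open, so they hold for the laser when $\eta$ is small.

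Lemma 4, applied to the return map restricted to $\mathcal U_n$, gives infinitely many strange attractors. Their suspensions are synchronized by Lemma 5. Their basins have positive five-dimensional volume, because the center manifold has a $C^1$ strong stable foliation. They all have $E_s>E_a$, so their mirror images form a second, disjoint family.

For the last assertion, stop the construction after $20N$ stages. Since $\sum_j|I_j|\ge N|I|$, a set of $\theta$ of positive measure lies in at least $N$ of the sets $I_j$. The hypothesis of (A) is open, so the same is true on every sufficiently small translate of this curve in $\mu$ and $\eta$. By Fubini's theorem, the resulting parameter set is not null. ∎

The chaos is inherent, and it requires the population pulsation identified in [3]. To see this, delete the off-diagonal overlaps $C^j_{sa}$ from (1). In the invariant region $E_n>0$, $1+\beta N_j>0$, with $\Lambda>1$, consider the Volterra-type function
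$$V=\sum_n\big[E_n^2-(\Lambda-1)\ln E_n^2\big]+2\gamma\sum_j\big[N_j-\beta^{-1}\ln(1+\beta N_j)\big].$$
It has compact sublevel sets, and
$$\dot V=-2\gamma\beta\,[1+\beta(\Lambda-1)]\sum_j\frac{N_j^2}{1+\beta N_j}.$$
For $\delta\ne0$, LaSalle's principle shows that every orbit tends to $N_j=0$, $E_n^2=\Lambda-1$. The uncoupled lasers are the special case $\chi=0$.

In conclusion, two competing modes that are stable on their own can support infinitely many phase-synchronized strange attractors. The cross-saturation at the point (9) is about $0.93$ of the self-saturation, so the modes do compete strongly. The conditions of Lemma 1 are open. Everything except the exact mirror pairing therefore survives slightly unequal pumps, a small linewidth enhancement factor and small corrections to the overlaps.

The theorem concerns antiphase locking near threshold, where $\gamma\beta(\Lambda-1)\approx1$, and we have not computed $\gamma_0$. It does not certify the particular in-phase attractors simulated in [3]. The attractors constructed here become very thin as the construction proceeds, and how many of them can be distinguished in the presence of noise remains open.
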